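\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\full}{\overset{\leftrightarrow}{c}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\all}{\mathrm{all}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Geometricity and geodesic flows]{Veering triangulations, geodesic flows, and geometricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsang built veering triangulations for geodesic flows out of filling collections of curves, and raised the question of whether they are all geometric. We show that almost none of them are. When the polygons cut out by the curves are large, we describe the hyperbolic structure by one equation per polygon and compute the shape of every tetrahedron. Geometricity then obeys a square root law: it holds if the neighbors of each $n$-gon have many more than $\sqrt n$ sides, and the exponent is sharp. Beyond this threshold, the proportion of negatively oriented tetrahedra can be arbitrarily close to $1$. The proofs use no computer verification.
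\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A veering triangulation is a combinatorial model for a pseudo-Anosov flow with some closed orbits removed. The underlying 3-manifold is hyperbolic, so one would like to know how well the model reflects the metric. When Agol defined these triangulations in \cite{Ago11}, he asked whether they are \textit{geometric}, that is, whether all tetrahedra remain positively oriented when they are pulled straight.

There was good reason to hope so. The answer is yes for once-punctured torus bundles (\cite{Gue06}), and every veering triangulation has a strict angle structure (\cite{HRST11}, \cite{FG13}). However, Hodgson, Issa, and Segerman found counterexamples by a computer search in \cite{HIS16}. Futer, Taylor, and Worden then showed in \cite{FTW20} that a random pseudo-Anosov map of a fixed surface of complexity at least two gives a non-geometric triangulation. Their argument propagates examples certified by computer, and does not say what it is about a flow that turns a tetrahedron inside out.

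In this paper we answer that question for a large class of geodesic flows. Let $c$ be a collection of mutually nonparallel curves on a closed oriented surface $S$ with $\chi(S)<0$. Suppose that $c$ has only double points, which we call \textit{crossings}, and that it cuts $S$ into polygons with at least four sides, which we call \textit{faces}. We say that such a collection is \textit{admissible}. In \cite[Construction 1.2]{Tsa22}, Tsang constructs a veering triangulation $\Delta(c)$ for the geodesic flow, on the complement of the full lift $\full$ in $T^1S$. He also constructs a family on Montesinos link complements, observes that its members in the veering census are geometric, and asks in \cite[Appendix B]{Tsa22} whether all of his triangulations are. Our first result is that the opposite is closer to the truth.

\begin{thm} \label{thm:random}
Among admissible collections with $V$ crossings and a marked corner, counted up to orientation preserving homeomorphism, the proportion for which $\Delta(c)$ is geometric tends to $0$ as $V \to \infty$.
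\end{thm}

The cause is a mismatch between the sizes of neighboring faces, and we can say how large a mismatch it takes. Write $n_f$ for the number of sides of a face $f$.

\begin{thm} \label{thm:threshold}
There is an integer $C$ such that the following statements hold for admissible collections $c$ whose faces all have at least $C$ sides.
\begin{enumerate}[label=(\alph*)]
\item If $n_f \leq n_g^2/C$ whenever the faces $f$ and $g$ share a crossing, then $\Delta(c)$ is geometric.
\item Suppose that a corner of a face $f$ is opposite to a corner of an $m$-gon, that $n_f \geq Cm^2$, and that all other corners at the crossings of $f$ belong to faces with at least $Cm$ sides. Then $\Delta(c)$ is not geometric.
\end{enumerate}
In particular, $\Delta(c)$ is geometric if all $n_f$ lie in $[m, m^2/C]$. For every $m \geq C$ there is a non-geometric example in which all $n_f$ lie in $[m,2Cm^2]$.
\end{thm}

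One might still expect a veering triangulation to be geometric apart from a few exceptional tetrahedra. This too is false.

\begin{thm} \label{thm:proportion}
For every $\epsilon>0$, there is an admissible collection $c$ such that the proportion of negatively oriented tetrahedra in $\Delta(c)$ is greater than $1-\epsilon$.
\end{thm}

We sketch the mechanism. The tetrahedra of $\Delta(c)$ correspond to the oriented diagonals of the faces. The cusps above an $n$-gon form two polygonal spirals in $\mathbb{C}$, each with one edge per corner, and the tetrahedron of a diagonal is the join of an edge from one spiral with an edge from the other. If the spirals are regular, all these tetrahedra are positively oriented, but those of the long diagonals are within an angle of order $1/n$ of being flat. Meanwhile, an $m$-gon at a neighboring corner tilts the corresponding edge by approximately $\pm \pi^2/(8m^2)$. Comparing the two quantities gives the square root law.

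To compute the tilt, we need the hyperbolic structure itself. Drilling one fiber above each face produces a union of regular ideal octahedra. This is a case of the construction of Costantino and Thurston \cite{CT08}, which Furutani and Koda applied to curves in the disc in \cite{FK23}. Deformations of its building blocks were studied by Costantino \cite{Cos07} and by Pandey and Wong \cite{PW23}. We give a direct derivation of the case we need, which results in one equation per face (Proposition~\ref{prop:structure}). Studying a triangulation of a long Dehn filling through the cusp being filled goes back to Gu\'eritaud and Schleimer \cite{GS10}, whose triangulations are geometric.

The paper is organized as follows. Section~\ref{sec:background} collects background. In Section~\ref{sec:decomp}, we describe the octahedra and the veering tetrahedra in common coordinates. In Section~\ref{sec:structure}, we find the hyperbolic structure. We prove Theorems~\ref{thm:threshold} and \ref{thm:proportion} in Section~\ref{sec:large}, and Theorem~\ref{thm:random} in Section~\ref{sec:random}. Section~\ref{sec:questions} lists what we leave open, including the Montesinos family.

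{\bf Notational conventions.}
\begin{itemize}
\item The letter $i$ always denotes $\sqrt{-1}$, and $t_\circ=\frac{1+i}{2}$.
\item For $v,w \in \mathbb{C}^2$, we write $\langle v,w \rangle=\det(v,w)$.
\item The constants implicit in $O(\cdot)$ are absolute.
\end{itemize}

\section{Background} \label{sec:background}

\subsection{Geometric triangulations}

Let $\Delta$ be an ideal triangulation of an oriented cusped hyperbolic 3-manifold. The ideal vertices of a lifted tetrahedron determine four parabolic fixed points in $\partial \mathbb{H}^3$. If these do not lie on a circle, they span a hyperbolic ideal tetrahedron. We call the tetrahedron of $\Delta$ \textit{positively} or \textit{negatively oriented} according to whether straightening it onto this hyperbolic tetrahedron preserves or reverses orientation. We call $\Delta$ \textit{geometric} if every tetrahedron is positively oriented.

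\subsection{Geodesic flows}

For an admissible collection $c$ on $S$, let $M=T^1S \backslash \full$, where $\full=\{\pm c'(s)\}$. The triangulation $\Delta(c)$ of $M$ is the dual of the veering branched surface constructed in \cite[Sections 5.4 and 6.1]{Tsa22}. We will read off its tetrahedra in Lemma~\ref{lemma:tetrahedra}, and will not need the veering structure itself.

It is convenient to work with the quotient $P$ of $M$ by $v \mapsto -v$. This is the complement of the lift of $c$ in the projective tangent bundle of $S$. We refer to that lift as \textit{the link}.

\begin{defn}
For a set of faces $\F$, let $P_\F$ be the result of removing from $P$ the fiber above one interior point of each face in $\F$. The new ends are the \textit{face cusps}. When $\F$ contains every face, we write $P_\all$.
\end{defn}

The \textit{index} of an $n$-gon is $1-\frac{n}{4}$. Index is additive, and faces have nonpositive index. Hence the lifts of $c$ to the universal cover of $S$ bound no discs, monogons, or bigons, so the curves are essential, primitive, and in minimal position. Additivity also shows that a collection whose faces all have at least five sides is automatically admissible, since parallel curves would cobound an annulus of index zero in a cover. The collection $c$ still fills after some faces are punctured, so the following is a case of the hyperbolicity theorem for lifts of filling curves in \cite[Theorem 1.3]{CR20}.

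\begin{thm} \label{thm:hyp}
For every admissible $c$ and every $\F$, the manifold $P_\F$ has a complete hyperbolic structure of finite volume.
\end{thm}

\subsection{Dehn filling} \label{subsec:filling}

Suppose a manifold is glued from positively oriented hyperbolic ideal tetrahedra satisfying the edge equations. Each cusp torus then has a similarity structure. The \textit{logarithmic holonomy} $H$ records the complex logarithm of the dilation along each closed curve on the torus. By \cite[Chapter 4]{Thu79}, the cusp is complete if $H=0$. If instead $H(\mu)=2\pi i$ for a primitive slope $\mu$, then the metric completion at this cusp is a hyperbolic Dehn filling along $\mu$.

The \textit{normalized length} of a slope on a complete cusp is its Euclidean length divided by the square root of the area of the cusp torus. The next theorem combines results of Hodgson--Kerckhoff \cite{HK08} and Brock--Bromberg \cite{BB04}. See \cite[Theorem 1.2 and Section 1.3]{FPS22} for an effective version.

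\begin{thm} \label{thm:filling}
For all $\epsilon>0$ and $J>1$ there is $\delta>0$ with the following property. Let $X'$ be obtained from a finite volume hyperbolic 3-manifold $X$ by filling some cusps along slopes whose normalized lengths satisfy $\sum L_j^{-2} \leq \delta$. Then $X'$ is hyperbolic, and the inclusion into $X'$ of the $\epsilon$-thick part of $X$ is homotopic to a $J$-bilipschitz embedding.
\end{thm}

We will also use the theorem of Adams \cite{Ada85} that an incompressible thrice-punctured sphere in an oriented finite volume hyperbolic 3-manifold is isotopic to a totally geodesic one.

\section{Octahedra and veering tetrahedra} \label{sec:decomp}

\subsection{Labelling the cusps}

Fix a face $f$ with sides $c_1,\dots,c_n$ in counterclockwise order. Let corner $j$ be the corner between $c_{j-1}$ and $c_j$. Consider the part of $P_\all$ above $f$, and choose a component of its preimage in the universal cover. The stabilizer of this component is generated by two commuting elements: the counterclockwise fiber $b$, and the meridian $\mu$ of the removed fiber.

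The boundary of this component meets lifts of the link above each side of $f$. Choose one such cusp $z_0$ above $c_0=c_n$. Define cusps $z_j$, $j \in \mathbb{Z}$, by requiring that $z_j$ is the first cusp met after $z_{j-1}$ when moving counterclockwise in the fiber above corner $j$. Set $w_j=b^{-1}z_j$. The tangent line to $\partial f$ makes two half turns on its way around $f$. So, with a suitable orientation of $\mu$,
\begin{equation} \label{eq:meridian}
z_{j+n}=\mu b^2 z_j.
\end{equation}
We use the same names for the images of these cusps in the universal cover of any $P_\F$, and for the corresponding points of $\partial \mathbb{H}^3$.

\subsection{Octahedra} \label{subsec:octahedra}

The part of $P_\all$ above the side $c_j$ is an annulus with a spanning arc removed. This is an ideal quadrilateral, with vertices $z_j, z_{j+1}, bz_j, bz_{j-1}$ in cyclic order. Coning it to the face cusps on its two sides gives an ideal octahedron. These octahedra decompose $P_\all$, and every edge has degree four. Making them all regular gives the complete hyperbolic structure on $P_\all$.

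Put the cusp of $f$ at $\infty$ and normalize so that $b(z)=z+1$. The quadrilaterals above $\partial f$ then project to a tiling of $\mathbb{C}$ by squares, and $z_j,bz_j$ are the ends of a diagonal. Hence $z_j-z_{j-1}=\frac{1 \pm i}{2}$. The sign is the same for all faces and corners, since our labelling is determined by the orientation of $S$. We orient $P$ so that
\begin{equation} \label{eq:square}
z_j-z_{j-1}=t_\circ.
\end{equation}

Above each edge of the graph dual to $c$ lies a thrice-punctured sphere in $P_\all$. These spheres cut $P_\all$ into \textit{blocks}, one for each crossing. Together with the quadrilaterals, they cut each octahedron into four ideal tetrahedra, each contained in a block. We call these the \textit{auxiliary tetrahedra}.

\subsection{Veering tetrahedra}

\begin{lemma} \label{lemma:tetrahedra}
The tetrahedra of $\Delta(c)$ above $f$ are
$$\sigma_{jk}=(z_{j-1},z_j,w_{k-1},w_k), \qquad 2 \leq k-j \leq n-2,$$
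where $(j,k)$ is taken modulo $(n,n)$. The tetrahedron $\sigma_{jk}$ is positively or negatively oriented according to whether
\begin{equation} \label{eq:crossratio}
W_{jk}=\frac{(w_{k-1}-z_{j-1})(w_k-z_j)}{(z_j-z_{j-1})(w_k-w_{k-1})}
\end{equation}
has positive or negative imaginary part.
\end{lemma}

\begin{proof}
In \cite[Section 5.4]{Tsa22}, the branched surface above $f$ is given by a movie of train tracks, starting from a track $\tau_0$ on the torus above $\partial f$. The branches of $\tau_0$ and their dual edges are as follows, where we use that $\mu$ is trivial in $\pi_1M$.
$$\begin{array}{c|c|c|c|c|c}
d_{j,W} & d_{j,E} & d_{j,N} & c_{j,N} & c_{j,S} & d_{j,S} \\ \hline
z_{j-1}z_j & w_{j-1}w_j & z_{j-1}w_j & z_{j-1}w_{j+1} & z_{j+1}w_{j+n-1} & z_jw_{j+n-1}
\end{array}$$
Say that the edge $z_jw_{j+s}$ has \textit{span} $s$. The two rows of cusps divide the torus into two annuli. One is triangulated by the edges of spans $1$ and $2$, and the other by those of spans $n-2$ and $n-1$.

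Each move of the movie is dual to a flip, and contributes one tetrahedron. There are $n-3$ stages, which alternately flip the two families of edges crossing the first annulus. Thus stage $s$ replaces each edge $z_jw_{j+s}$ by $z_{j-1}w_{j+s+1}$, and contributes the tetrahedra $\sigma_{j,j+s+1}$. At the end both annuli have spans $n-2$ and $n-1$, and the cap, which contains no triple points, identifies them. This proves the first statement.

The tetrahedra $\sigma_{jk}$ and $\sigma_{j,k+1}$ are glued along $(z_{j-1},z_j,w_k)$, and their vertex orders induce opposite orientations on this triangle. So it suffices to determine the sign convention for $\sigma_{j,j+2}$. This tetrahedron lies on the inner side of the triangle $(z_{j-1},z_j,w_{j+1})$ above $\partial f$. In the coordinates of \eqref{eq:square}, we may take this triangle to be $(0,t_\circ,i)$, and its inner side is the one containing $\infty$. The point $w_{j+2}=\frac{1+3i}{2}$ is outside the circle through $0,t_\circ,i$. Hence this position of the four vertices is positively oriented, and it has $W_{j,j+2}=2i$.
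\end{proof}

\section{Hyperbolic structures on full lift complements} \label{sec:structure}

\subsection{Deforming a block}

For a small complex number $h$, set
$$[u]_h=\frac{\sinh(uh/2)}{\sinh(h/2)}, \qquad B^u=\begin{bmatrix} e^{uh/2} & [u]_h \\ 0 & e^{-uh/2} \end{bmatrix}, \qquad v_u=B^u \begin{bmatrix} 0 \\ 1 \end{bmatrix},$$
where $[u]_0=u$. The matrices $B^u$ form a one-parameter group through $B=B^1$, and
\begin{equation} \label{eq:bracket}
\langle v_u,v_{u'} \rangle=[u-u']_h.
\end{equation}

Consider the block at corner $j$ of $f$. Number the four corners at this crossing $1,2,3,4$ in cyclic order, starting with the given one, so that corner $3$ is opposite to it. The block is an interval bundle over the twice-punctured annulus above the diagonal from corner $1$ to corner $3$. Its fundamental group is therefore free on $b$ and meridians $x,y$ of the cusps $z_{j-1},z_j$. The fibers above the four corners pass the two punctures in the four possible ways. So with suitable orientations of $x$ and $y$ they are
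$$b, \qquad bx, \qquad ybx, \qquad yb.$$

Consider the representations sending $b,x,y$ to $B,X,Y$, where $h=h_1$ and
\begin{equation} \label{eq:normalform}
X(v)=v+\alpha \langle v_0,v \rangle v_0, \qquad Y(v)=v+\beta \langle v_t,v \rangle v_t.
\end{equation}
Thus $X$ and $Y$ are parabolic, with fixed points $z_{j-1}=0$ and $z_j=B^t(0)$. By \eqref{eq:bracket},
\begin{equation} \label{eq:traces}
\begin{gathered}
\tr BX=\tr B-\alpha, \qquad \tr YB=\tr B-\beta, \\
\tr YBX=\tr B-\alpha-\beta+\alpha\beta[t]_{h_1}[1-t]_{h_1}.
\end{gathered}
\end{equation}
The octahedral structure has this form with $h_1=0$ and $t=t_\circ$. There $BX$ and $YB$ are parabolic and $\alpha,\beta \neq 0$, so $\alpha=\beta=4$.

Given small $h_1,\dots,h_4$, put $T_k=2\cosh(h_k/2)$. By \eqref{eq:traces}, the four fibers have traces $T_1,-T_2,T_3,-T_4$ exactly when $\alpha=T_1+T_2$, $\beta=T_1+T_4$, and
\begin{equation} \label{eq:corner}
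[t]_{h_1}[1-t]_{h_1}=\frac{T_1+T_2+T_3+T_4}{(T_1+T_2)(T_1+T_4)}.
\end{equation}

\begin{lemma} \label{lemma:corner}
For $(h_1,\dots,h_4)$ near $0$, equation \eqref{eq:corner} has a unique solution $t$ near $t_\circ$. It is holomorphic, and
$$\log \frac{t}{t_\circ}=\frac{1+i}{64}\Big(h_3^2-h_2^2-h_4^2-\frac{h_1^2}{3}\Big)+O(\max|h_k|^4).$$
\end{lemma}

\begin{proof}
At the origin the equation reads $t(1-t)=\frac12$, which has a simple root at $t_\circ$. So the implicit function theorem applies. The equation is even in each $h_k$.

We have $[u]_h=u(1+\frac{u^2-1}{24}h^2+\cdots)$ and $t_\circ^2+(1-t_\circ)^2=0$. Hence to second order the equation is
$$t(1-t)\Big(1-\frac{h_1^2}{12}\Big)=\frac12\Big(1+\frac{h_3^2-h_2^2-h_4^2-3h_1^2}{32}\Big).$$
The lemma follows since $d\log(t(1-t))=(1-i)\,d\log t$ at $t_\circ$.
\end{proof}

\subsection{Filling the faces}

Suppose a small number $h_f$ is assigned to every face. Then Lemma~\ref{lemma:corner} assigns a number to every corner. Given a face $f$, write $t_j$ for the number at corner $j$, and define $u_j$ by $u_0=0$ and $u_j-u_{j-1}=t_j$.

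\begin{prop} \label{prop:structure}
There is a constant $N$ with the following property. Suppose every face not in $\F$ has at least $N$ sides. Then there are numbers $h_f$, with $h_f=0$ for $f \in \F$ and $|h_f| \leq 4\pi/n_f$ otherwise, such that
\begin{equation} \label{eq:face}
h_f(t_1+\dots+t_{n_f}-2)=2\pi i \qquad \text{for all } f \notin \F.
\end{equation}
In the complete hyperbolic structure on $P_\F$, the cross ratios \eqref{eq:crossratio} of any face $f$ are
\begin{equation} \label{eq:shape}
W_{jk}=\frac{[u_{k-1}-u_{j-1}-1]\,[u_k-u_j-1]}{[t_j]\,[t_k]}, \qquad \text{where } [\cdot]=[\cdot]_{h_f}.
\end{equation}
\end{prop}

\begin{proof}
Let $\eta>0$ be small, and take any $h=(h_f)$ with all $|h_f| \leq \eta$. Each condition we place on $\eta$ will involve a bounded number of blocks, so $\eta$ does not depend on $c$.

Choose a corner at each crossing, and give the block the representation defined by \eqref{eq:normalform} and \eqref{eq:corner}. Consider a thrice-punctured sphere between two blocks. The two representations of its fundamental group are close to the Fuchsian one and have the same three boundary traces, for suitable lifts to $\mathrm{SL}_2\mathbb{C}$. So they are conjugate. They are irreducible and contain a parabolic, so the conjugating element of $\mathrm{PSL}_2\mathbb{C}$ is unique. Therefore the representations of the blocks assemble into a representation $\rho_h$ of $\pi_1P_\all$.

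Send each cusp of the link to the fixed point of its meridian. Send each face cusp to the $e^{h_f/2}$-eigenline of its fiber $\rho_h(b)$, lifted to have trace $2\cosh(h_f/2)$. This assignment is $\rho_h$-equivariant. Within each block it varies continuously with $h$, since none of these peripheral elements is trivial at $h=0$.

For small $\eta$, the auxiliary tetrahedra thus receive shapes close to their shapes at $h=0$, so they are positively oriented. By equivariance the product of the shapes around each edge is $1$. The edges have bounded degree, so by continuity the angle sums are $2\pi$. We obtain a hyperbolic structure on $P_\all$ with holonomy $\rho_h$. It is complete at the cusps of the link, whose groups commute with a nontrivial parabolic.

At any corner, chosen or not, the representation of the block can be conjugated into the form \eqref{eq:normalform}, with the face cusp at $\infty$ and with $(\alpha,\beta,t)$ close to $(4,4,t_\circ)$. The four fibers have traces $\pm T_k$, with signs determined by continuity. So \eqref{eq:corner} holds at every corner. Going around a face $f$, with $\rho_h(b)=B$ and $z_0=0$, we get
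\begin{equation} \label{eq:spiral}
z_j=B^{u_j}(0), \qquad w_j=B^{u_j-1}(0).
\end{equation}
Together with \eqref{eq:bracket}, this gives \eqref{eq:shape} for $\rho_h$.

Next we compute the logarithmic holonomy at the cusp of $f$. By continuity, $H(b)=h_f$. By \eqref{eq:meridian}, the path $z_0,z_1,\dots,z_n$ represents $\mu b^2$. This path is straight when $h=0$, so $H(\mu b^2)$ is the sum of the principal logarithms of the ratios
$$\frac{z_{j+1}-z_j}{z_j-z_{j-1}}=e^{t_jh_f}\,\frac{B^{t_{j+1}}(0)}{B^{t_j}(0)}, \qquad 1 \leq j \leq n.$$
The sum telescopes to $u_nh_f$. Hence $H(\mu)=(u_n-2)h_f$. By Section~\ref{subsec:filling}, if $h$ vanishes on $\F$ and satisfies \eqref{eq:face}, then the completion of our structure is the complete hyperbolic structure on $P_\F$.

It remains to solve \eqref{eq:face}. Shrink $\eta$ so that always $|t_j-t_\circ| \leq \frac{1}{10}$, and take $N \geq \max\{20,4\pi/\eta\}$. Then $|u_n-2| \geq n/2$ for $n \geq N$. So the map
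$$h_f \mapsto \frac{2\pi i}{t_1+\dots+t_{n_f}-2}, \qquad f \notin \F,$$
sends the closed polydisc of radius $\eta$ continuously into itself. By Brouwer's theorem it has a fixed point, and this fixed point satisfies $|h_f| \leq 4\pi/n_f$.
\end{proof}

\begin{rmk} \label{rmk:cover}
Suppose $c$ is the preimage of a collection of curves on an orbifold covered by $S$, with at most one cone point in each face. Then the map above preserves the set of $h$ that are constant on the preimage of each face. So we may take $h$ to have this form.
\end{rmk}

We can now compute the tilt mentioned in the introduction.

\begin{lemma} \label{lemma:tilt}
In Proposition~\ref{prop:structure}, let $\nu$ be the least number of sides of a face not in $\F$. Then
$$h_f=\frac{2\pi(1+i)}{n_f}\big(1+O(\nu^{-1})\big) \qquad \text{for } f \notin \F.$$
Suppose the four corners at a crossing belong to faces with $n_1,\dots,n_4$ sides, where we put $n_k=\infty$ for a face in $\F$. Then the number $t$ at the first corner satisfies
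$$\log\frac{t}{t_\circ}=\frac{\pi^2(i-1)}{8}\Big(\frac{1}{n_3^2}-\frac{1}{n_2^2}-\frac{1}{n_4^2}-\frac{1}{3n_1^2}\Big)+O\Big(\frac{1}{\nu \min n_k^2}\Big).$$
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:corner} and the bound on $|h_f|$ give $t_j=t_\circ+O(\nu^{-2})$. Since $i/t_\circ=1+i$, the first estimate follows from \eqref{eq:face}. Substituting it into Lemma~\ref{lemma:corner} gives the second.
\end{proof}

\section{Geometricity I: Large faces} \label{sec:large}

In this section $\F=\emptyset$. All faces have at least $N$ sides, and we increase the absolute constant $N$ as needed.

\subsection{The argument of a shape}

Fix a face $f$ with $n$ sides. Let $\tau=u_n/n$ be the mean of its numbers $t_j$, and set
$$e=\max_j|t_j-\tau|, \qquad E=\max_{j,k}|u_k-u_j-(k-j)\tau|.$$
By \eqref{eq:face}, $u_{j+n}=u_j+2+2\pi i/h_f$. Also $[2\pi i/h_f-u]=[u]$. So \eqref{eq:shape} gives $W_{k,j+n}=W_{jk}$, and it is enough to consider $k-j \leq n/2$.

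\begin{lemma} \label{lemma:argument}
If $d=k-j$ satisfies $2 \leq d \leq n/2$, then
$$\arg W_{jk}=\omega_d-\arg\frac{t_j}{\tau}-\arg\frac{t_k}{\tau}+O\big(\min\{e,E/d\}\big),$$
where $3/n \leq \omega_d \leq \min\{2,7/d\}$.
\end{lemma}

\begin{proof}
Let $\omega_d=2\arg([d\tau-1]/[\tau])$. This is what \eqref{eq:shape} would give if every $t_j$ were equal to $\tau$. Write $h=h_f=p+iq$. By Lemma~\ref{lemma:tilt}, both $p$ and $q$ are $\frac{2\pi}{n}(1+O(1/N))$. Put $a=d/n$. By \eqref{eq:face},
$$\frac{\tau h}{2}=\frac{p}{n}+i\,\frac{\pi+q}{n}, \qquad \frac{(d\tau-1)h}{2}=-\xi+i\zeta,$$
where $\xi=(\frac12-a)p$ and $\zeta=\pi a-(\frac12-a)q$. Here $0 \leq \xi \leq p/2$ and $0<\pi d/n-q/2 \leq \zeta \leq \pi/2$.

For $0<y<\pi$ we have $\arg\sinh(x+iy)=\frac{\pi}{2}-\arctan(\tanh x\cot y)$. Therefore
$$\frac{\omega_d}{2}=\arctan(\tanh\xi\cot\zeta)+\arctan\Big(\tanh\frac{p}{n}\cot\frac{\pi+q}{n}\Big).$$
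The first term lies between $0$ and $\arctan(\xi/\zeta) \leq \arctan\frac{1.1}{d-1}$. The second is $\frac{2}{n}(1+O(1/N))$. This gives the bounds on $\omega_d$.

For the error term, note that the logarithmic derivative of $[u]$ is $1/u+O(|u||h|^2)$ when $|uh| \leq 4$. The two arguments in the numerator of \eqref{eq:shape} are within $\min\{de,E\}$ of $d\tau-1$. Since $e=O(N^{-2})$, every $u$ in that disc satisfies $|u| \geq d/3$ and $|uh| \leq 4$. So replacing both arguments by $d\tau-1$ changes $\log W_{jk}$ by $O(\min\{e,E/d\})$. In the denominator,
$$\log\frac{[t_j]}{[\tau]}=\log\frac{t_j}{\tau}+O(e/n^2),$$
and $e/n^2 \leq \min\{e,E/d\}$ because $E \geq e$.
\end{proof}

\subsection{The square root law}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Take $C \geq N$ large.

(a) Fix a face with $n$ sides. By Lemma~\ref{lemma:tilt}, each of its corners has $t_j=t_\circ+O(1/(Cn))$. Hence $e=O(1/(Cn))$, and Lemma~\ref{lemma:argument} gives
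$$\arg W_{jk}=\omega_d+O\big(1/(Cn)\big) \in (0,\pi).$$
By Lemma~\ref{lemma:tetrahedra}, every tetrahedron is positively oriented.

(b) Let $n=n_f$, and let $j$ be the corner of $f$ opposite to the $m$-gon. Call a corner of $f$ exceptional if it lies at the same crossing as corner $j$. There are at most three of these. By Lemma~\ref{lemma:tilt},
$$\arg\frac{t_j}{t_\circ}=\frac{\pi^2}{8m^2}+O\Big(\frac{1}{Cm^2}\Big).$$
Moreover $t_l-t_\circ$ is $O(m^{-2})$ at exceptional corners and $O((Cm)^{-2})$ at all others. Hence $\tau-t_\circ$ and $E/n$ are both $O(1/(Cm^2))$. Choose $d \in [n/4,n/2]$ such that corner $k=j+d$ is not exceptional. Then $\omega_d \leq 28/n \leq 28/(Cm^2)$, so
$$\arg W_{jk}=-\frac{\pi^2}{8m^2}+O\Big(\frac{1}{Cm^2}\Big).$$
Thus $\sigma_{jk}$ is negatively oriented.

Finally, we construct the examples. Given $m \geq C$, let $n=Cm^2$. Draw a circle on the sphere and add $n$ small kinks on its outer side. The faces are an inner $n$-gon, an outer $2n$-gon, and $n$ monogons, and each monogon is opposite to a corner of the $n$-gon. Put a cone point of order $m$ in one monogon and cone points of order $n$ in the others. The resulting orbifold is hyperbolic, so it is finitely covered by a surface. The preimage of the curve has faces with $m$, $n$, and $2n$ sides, and any lift of the inner face satisfies the hypothesis of (b).
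\end{proof}

\subsection{Inverting most tetrahedra}

A small face that shares a side with $f$ tilts two edges of the spiral in the favorable direction. But it also changes the mean $\tau$, and relative to $\tau$ all the other edges are then tilted the wrong way. This is what we exploit next.

\begin{proof}[Proof of Theorem~\ref{thm:proportion}]
Choose $q \geq 3$ with $(1-2/q)^2>1-\epsilon$. The standard projection of the $(2,q)$ torus link divides the sphere into two $q$-gons and $q$ bigons. At each crossing the two $q$-gons are opposite to each other. Let $m$ be an even number much larger than $q$ and $N$, and let $r \geq m^2$. Put a cone point of order $m/2$ in one bigon, cone points of order $m^2$ in the other bigons, and cone points of order $r$ in the two $q$-gons. Let $c$ be the preimage of the projection in a finite surface cover.

Consider a face $f$ that covers a $q$-gon. It has $n=qr$ sides, and by Remark~\ref{rmk:cover} we may assume that its sequence $t_j$ has period $q$. In each period, two corners are adjacent to an $m$-gon. By Lemma~\ref{lemma:tilt} these have
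$$\frac{t_j}{t_\circ}=1+\frac{\pi^2(1-i)}{8m^2}+O(m^{-3}).$$
Call the other corners ordinary. They have $t_j/t_\circ=1+O(m^{-4})$. Averaging, we find that at an ordinary corner
$$\arg\frac{t_j}{\tau}=\frac{\pi^2}{4qm^2}+O(m^{-3}).$$
Periodicity gives $E \leq qe=O(1)$. So if $j$ and $k$ are ordinary and $d=k-j \leq n/2$, Lemma~\ref{lemma:argument} gives
$$\arg W_{jk}=-\frac{\pi^2}{2qm^2}+O(m^{-3})+O(1/d).$$

Fix $m$ so large that the first error is less than half of the main term. Then there is $D$, independent of $r$, such that $\sigma_{jk}$ is negatively oriented whenever $j,k$ are ordinary and $D \leq k-j \leq n-D$. As $r \to \infty$, the proportion of tetrahedra above $f$ that satisfy these conditions tends to $(1-2/q)^2$.

Each corner of a face $g$ accounts for $n_g-3$ tetrahedra. Half of all corners belong to faces with $qr$ sides, and the others belong to faces with at most $2m^2$ sides. So the proportion of tetrahedra of $\Delta(c)$ lying above faces of the first kind tends to $1$. The theorem follows by taking $r$ large.
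\end{proof}

\section{Geometricity II: Random curves} \label{sec:random}

A random admissible collection may have some small faces, so Proposition~\ref{prop:structure} does not apply to it directly. Instead we drill out the large faces and use thrice-punctured spheres to isolate a piece whose geometry we know.

\subsection{A local obstruction}

We regard $c$ as a 4-valent graph with edges of length one. Call a crossing \textit{$\F$-full} if all four of its corners belong to faces in $\F$.

\begin{prop} \label{prop:local}
There is $m_0$ such that for every $m \geq m_0$ there are $D$ and $\delta>0$ with the following property. Let $c$ be admissible and let $\F$ be a set of faces. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{f \in \F} 1/n_f \leq \delta$.
\item At least half of the corners of each face in $\F$ lie at $\F$-full crossings.
\item There is an $m$-gon $g \notin \F$ whose boundary is an embedded cycle. This is the only cycle in its $D$-neighborhood, and all other faces with a corner in that neighborhood belong to $\F$.
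\end{enumerate}
Then $\Delta(c)$ has a negatively oriented tetrahedron.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:hyp}, $P_\F$ is hyperbolic. Consider the thrice-punctured spheres above the dual edges that join two faces of $\F$. Their punctures are essential peripheral curves, so they are incompressible, and we may take them to be totally geodesic. By Mostow--Prasad rigidity applied to its double, the geometry of a piece cut out by these spheres is determined by its topology. This applies to the block of each $\F$-full crossing, which is therefore octahedral. It also applies to the union $Z$ of the blocks within distance $D$ of $\partial g$, with the fiber above $g$ filled in.

We may thus compute the geometry of $Z$ in the case where $\F$ consists of all faces except $g$. For $m \geq N$ this case is covered by Proposition~\ref{prop:structure}, and the single equation \eqref{eq:face} depends only on $m$. Let corner $j$ of a face $f$ be opposite to a corner of $g$. By Lemma~\ref{lemma:tilt},
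$$\theta=\arg\frac{t_j}{t_\circ}=\frac{\pi^2}{8m^2}+O(m^{-3}),$$
which lies in $(0,1)$ for $m \geq m_0$. After corner $j$, the boundary of $f$ runs away from $\partial g$ through a tree. So $t_{j+1}=\dots=t_{j+D}=t_\circ$, and $n_f>2D$ by the same observation in the other direction. Since $h_f=0$, formula \eqref{eq:shape} reads
$$W_{j,j+D}=\frac{(t_j+(D-1)t_\circ-1)(Dt_\circ-1)}{t_jt_\circ}.$$
Its argument tends to $-\theta$ as $D \to \infty$. Fix $D=D(m) \geq 2$ such that $\im W_{j,j+D}<0$.

We now fill the faces in $\F$. Scale the cusp torus of a face $f' \in \F$ so that the fiber has length $1$. By \eqref{eq:square}, each corner of $f'$ at an $\F$-full crossing contributes an annulus of area $\im t_\circ=\frac12$. By (ii), the torus has area $A \geq n_{f'}/4$. The filling slope meets the fiber once, so its length is at least $A$, and its normalized length satisfies $L_{f'}^2 \geq A$. By (i),
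$$\sum_{f' \in \F} L_{f'}^{-2} \leq 4\delta.$$

Choose a compact core $Z_0$ in the interior of $Z$. This interior embeds isometrically in $P_\F$, so $Z_0$ lies in the $\epsilon$-thick part for some $\epsilon$ depending only on $m$. By Theorem~\ref{thm:filling}, $Z_0$ embeds in $P$ with bilipschitz constant tending to $1$ as $\delta \to 0$, uniformly in $c$. Hence the holonomy of $Z_0$ in $P$ converges, up to conjugacy, to its holonomy in $P_\F$. The vertices of $\sigma_{j,j+D}$ are the fixed points of four fixed meridians in $\pi_1Z_0$, which are parabolic in both structures. So for small $\delta=\delta(m)$, the inequality $\im W_{j,j+D}<0$ holds in $P$ as well.
\end{proof}

\subsection{Counting}

Take $V$ vertices, each with four cyclically ordered half-edges, and pair the $4V$ half-edges uniformly at random. Attaching discs to the resulting ribbon graph gives a collection of curves on an oriented surface. Every connected collection with a marked corner arises equally often. We say that an event holds \textit{with high probability} if its probability tends to $1$ as $V \to \infty$. We use two facts about this model.

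First, by \cite[Theorems 2.2 and 4.1]{CP16}, the surface is connected with high probability, and the list of face sizes is within total variation distance $O(1/V)$ of the list of cycle lengths of a uniformly random permutation of $4V$ letters with prescribed parity. For such a permutation the expected number of $m$-cycles is at most $2/m$. For fixed values of $m$, the numbers of $m$-cycles converge to independent Poisson variables with means $1/m$.

Second, for any fixed $K$, with high probability no connected subgraph with at most $K$ vertices contains two independent cycles. Indeed, a fixed graph with $v$ vertices and $v+1$ edges can be placed in $O(V^v)$ ways, up to a factor depending on $v$, and each placement occurs with probability of order $V^{-v-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
With probability tending to $\exp(-1-\frac12-\frac13-\frac14)$, the surface is connected and all faces have at least five sides. So the probability of being admissible is bounded below for large $V$. It is therefore enough to show, for each $\epsilon>0$, that conditions (i)--(iii) of Proposition~\ref{prop:local} can be met with probability at least $1-2\epsilon-o(1)$.

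Choose $m_1$ with $\exp(-\sum_{m=m_0}^{m_1}1/m)<\epsilon$. Then with probability at least $1-\epsilon-o(1)$ there is a face $g$ with $m_0 \leq n_g \leq m_1$. Let $\delta$ be the least of the numbers $\delta(m)$ for $m$ in this range. Choose $K \geq m_1$ with $2/(K\delta)<\epsilon$, and let $\F$ be the set of faces with more than $K$ sides. Since $\sum_{m>K}2/m^2 \leq 2/K$, Markov's inequality shows that (i) fails with probability at most $\epsilon+o(1)$.

Call the faces outside $\F$ small. The boundary of a face is a closed path that does not backtrack, and two consecutive edges of it determine a corner, hence the face. So distinct faces cannot run around the same cycle, and no face runs around a cycle twice. By the second fact, with high probability each small face is bounded by an embedded cycle, and a neighborhood of any prescribed radius around it contains no other cycle and meets no other small face. This gives (iii).

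It also gives (ii). The boundary of a face in $\F$ stays on the boundary of a small face for at most two consecutive crossings, as otherwise the two faces would share a corner. After it leaves, its next two crossings are $\F$-full.
\end{proof}

\section{Discussion and further questions} \label{sec:questions}

Our results concern the triangulations of \cite[Construction 1.2]{Tsa22}. We have not determined which of the triangulations on Montesinos link complements in \cite[Construction 1.1]{Tsa22} are geometric. Geometric triangulations are known for one family of these manifolds (\cite{Nim21}). To apply our method, one would need an analogue of \eqref{eq:corner} for three or more curves through a point.

The constant $C$ in Theorem~\ref{thm:threshold} is not explicit, and the theorem says nothing about collections with many squares or pentagons. Equations \eqref{eq:corner} and \eqref{eq:face} still make sense for these. Identifying the solution that gives the complete structure would turn \eqref{eq:shape} into a test for every admissible collection.

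Finally, the genus of $S$ grows with $V$ in Theorem~\ref{thm:random}. One could instead fix a transitive pseudo-Anosov flow and drill out a typical long orbit, or count all veering triangulations by their number of tetrahedra. We expect geometric triangulations to be rare in the first setting, and they are conjectured to be rare in the second (see \cite[Appendix B]{Tsa22}). Our arguments do not prove either statement.

\begin{thebibliography}{HRST11}

\bibitem[Ada85]{Ada85} C. Adams. Thrice-punctured spheres in hyperbolic 3-manifolds. \emph{Trans. Amer. Math. Soc.} 287, 1985.

\bibitem[Ago11]{Ago11} I. Agol. Ideal triangulations of pseudo-Anosov mapping tori. In \emph{Topology and geometry in dimension three}, Contemp. Math. 560, 2011.

\bibitem[BB04]{BB04} J. Brock and K. Bromberg. On the density of geometrically finite Kleinian groups. \emph{Acta Math.} 192, 2004.

\bibitem[Cos07]{Cos07} F. Costantino. $6j$-symbols, hyperbolic structures and the volume conjecture. \emph{Geom. Topol.} 11, 2007.

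\bibitem[CP16]{CP16} S. Chmutov and B. Pittel. On a surface formed by randomly gluing together polygonal discs. \emph{Adv. in Appl. Math.} 73, 2016.

\bibitem[CR20]{CR20} T. Cremaschi and J. A. Rodr\'iguez-Migueles. Hyperbolicity of link complements in Seifert-fibered spaces. \emph{Algebr. Geom. Topol.} 20, 2020.

\bibitem[CT08]{CT08} F. Costantino and D. Thurston. 3-manifolds efficiently bound 4-manifolds. \emph{J. Topol.} 1, 2008.

\bibitem[FG13]{FG13} D. Futer and F. Gu\'eritaud. Explicit angle structures for veering triangulations. \emph{Algebr. Geom. Topol.} 13, 2013.

\bibitem[FK23]{FK23} R. Furutani and Y. Koda. Divides and hyperbolic volumes. arXiv:2306.12631.

\bibitem[FPS22]{FPS22} D. Futer, J. Purcell, and S. Schleimer. Effective bilipschitz bounds on drilling and filling. \emph{Geom. Topol.} 26, 2022.

\bibitem[FTW20]{FTW20} D. Futer, S. Taylor, and W. Worden. Random veering triangulations are not geometric. \emph{Groups Geom. Dyn.} 14, 2020.

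\bibitem[GS10]{GS10} F. Gu\'eritaud and S. Schleimer. Canonical triangulations of Dehn fillings. \emph{Geom. Topol.} 14, 2010.

\bibitem[Gu\'e06]{Gue06} F. Gu\'eritaud. On canonical triangulations of once-punctured torus bundles and two-bridge link complements, with an appendix by D. Futer. \emph{Geom. Topol.} 10, 2006.

\bibitem[HIS16]{HIS16} C. Hodgson, A. Issa, and H. Segerman. Non-geometric veering triangulations. \emph{Exp. Math.} 25, 2016.

\bibitem[HK08]{HK08} C. Hodgson and S. Kerckhoff. The shape of hyperbolic Dehn surgery space. \emph{Geom. Topol.} 12, 2008.

\bibitem[HRST11]{HRST11} C. Hodgson, J. H. Rubinstein, H. Segerman, and S. Tillmann. Veering triangulations admit strict angle structures. \emph{Geom. Topol.} 15, 2011.

\bibitem[Nim21]{Nim21} B. Nimershiem. Geometric triangulations of a family of hyperbolic 3-braids. arXiv:2108.09349.

\bibitem[PW23]{PW23} T. Pandey and K. H. Wong. Geometry of fundamental shadow link complements and applications to the 1-loop conjecture. arXiv:2308.06643.

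\bibitem[Thu79]{Thu79} W. Thurston. \emph{The geometry and topology of three-manifolds}. Princeton lecture notes, 1979.

\bibitem[Tsa22]{Tsa22} C. C. Tsang. Veering branched surfaces, surgeries, and geodesic flows. arXiv:2203.02874.

\end{thebibliography}

\end{document}
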